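\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\Arf}{Arf}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\XX}{\mathbb{CP}^2\#\overline{\mathbb{CP}^2}}

\title{Square-zero classes and non-slice links in $\XX$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marengon and McDonald that a certain 2-component link is not smoothly slice in $\XX$. The proof covers their whole family of links, and replaces their case analysis with a single reduction to homology classes of square zero. A shorter argument, free of gauge theory, shows that a certain split 2-component link is not even topologically slice in $\XX$.
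\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One can try to distinguish smooth structures on a 4-manifold by asking which knots or links bound discs in each of them, as Freedman-Gompf-Morrison-Walker proposed for homotopy 4-spheres \cite{FGMW}. Given a closed oriented 4-manifold $Z$, let $Z^\circ$ be the complement of an open ball. A link in $S^3=\partial Z^\circ$ is \emph{smoothly} (resp.\ \emph{topologically}) \emph{slice in $Z$} if its components bound disjoint smooth (resp.\ locally flat) discs in $Z^\circ$.

This paper concerns $X:=\XX$ and the following links. Let $R\subset S^3$ be an unknotted annulus with $n$ right-handed full twists. Orient its two edges as the boundary of $R$, so that their linking number is $-n$. Tying local knots $A$ and $B$ into the two edges gives a link $L_n(A,B)$.

\begin{theorem}[{Marengon-McDonald \cite[Theorem 1.1]{MM}}]
\label{thm:main}
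Let $K$ be the knot $10_{125}$, with the chirality that has signature $+2$. Then $L_{29}(K,K)$, the link of \cite[Figure 1]{MM}, is not smoothly slice in $\XX$.
\end{theorem}

Two components are needed, since all knots are smoothly slice in $X$ and in $S^2\times S^2$ by work of Norman \cite{Nor} and Suzuki \cite{Suz}. For $S^2\times S^2$, a 2-component link that is not topologically slice was found by Miyazaki-Yasuhara \cite{MY}; see also \cite{MM2}.

The proof of Theorem \ref{thm:main} in \cite{MM} lists the possible homology classes of the two discs and removes them family by family, over eleven lemmas and four tables. We give a proof that needs no such list. It also yields the general form of their result \cite[Theorem 5.16]{MM}, under slightly weaker assumptions (Theorem \ref{thm:general}).

If one only wants \emph{some} 2-component link that is not slice in $X$, there is a still shorter argument, and it works for locally flat discs. It answers a question left open in the introduction of \cite{MM}.

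\begin{theorem}
\label{thm:top}
With $K$ as above, the split union of $\#^3K$ and $(\#^3K)\#4_1$ is not topologically slice in $\XX$.
\end{theorem}

Our strategy for Theorem \ref{thm:main} has three steps. Suppose that the link bounds discs in classes $\a$ and $\b$.
\begin{itemize}
\item Band moves produce discs in the classes $\a+\b$ and $2\a+\b$.
\item In coordinates adapted to the two isotropic lines of $H_2(X)$, the minimal genus function factors. Since $\a\cdot\b$ is large, this forces one of $\a$, $\a+\b$, $2\a+\b$ to have square zero, up to exchanging $\a$ and $\b$.
\item The Arf invariant or a signature then gives a contradiction.
\end{itemize}

The obstructions we use, the band sums and cables, and the choice of roots of unity of orders $2$, $3$ and $5$ all come from \cite{MM}, where several of the cases already involve a class of square zero. What is new is the second step (Lemma \ref{lem:reduction}), which shows that no other cases arise. The idea of playing the Arf invariant against the signature of a band sum goes back to \cite{MY}. None of the lemmas of \cite{MM} is assumed.

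\begin{remark}
The genus function is our only input from gauge theory. Every proof of Theorem \ref{thm:main} needs some smooth input, because $L_{29}(K,K)$ is topologically slice in $X$ (Remark \ref{rem:topslice}).
\end{remark}

\section{Review of the obstructions}

We identify $H_2(X^\circ,S^3)\cong H_2(X)\cong\Z^2$, with $(a_1,a_2)\cdot(b_1,b_2)=a_1b_1-a_2b_2$. If the components of a link $A\cup B$ bound disjoint surfaces in $X^\circ$ in classes $\a$ and $\b$, then capping them off in the missing ball gives
\begin{equation}
\label{eq:lk}
\a\cdot\b=-\lk(A,B).
\end{equation}

\subsection{Signatures}

Let $\sigma_J$ be the Levine-Tristram signature function of a knot $J$, normalised so that the right-handed trefoil has $\sigma(-1)=-2$, and let $\zeta_m:=e^{2\pi i/m}$. The function $\sigma_J$ is additive under connected sum, and is unchanged by reversing $J$ or conjugating the variable. It vanishes near $1$, and it is constant and even on each arc of $S^1$ containing no root of the Alexander polynomial $\Delta_J$.

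\begin{theorem}[{\cite{Viro, Gil}, in the form of \cite[Theorem 3.6]{MMP}}]
\label{thm:signature}
If a knot $J$ bounds a locally flat disc in $X^\circ$ whose class $\xi$ is divisible by a prime power $m$, then
\[
\left|\sigma_J(\zeta_m^r)-\frac{2r(m-r)}{m^2}\,\xi^2\right|\leq2
\qquad\text{for } 0<r<m.
\]
\end{theorem}

By Litherland's formula \cite[Theorem 2]{Lit}, the $(2,q)$-cable of $J$ satisfies $\sigma_{J_{2,q}}(\omega)=\sigma_J(\omega^2)+\sigma_{T_{2,q}}(\omega)$ at roots of unity. The torus knot $T_{2,5}$ has signature $-4$, and the roots of its Alexander polynomial are $e^{\pm\pi i/5}$ and $e^{\pm3\pi i/5}$. Hence
\begin{equation}
\label{eq:cable}
\sigma_{J_{2,\mp5}}(\omega)=\sigma_J(\omega^2)\pm4
\qquad\text{for }\omega\in\{\zeta_3,\zeta_5^2\}.
\end{equation}

\subsection{The Arf invariant}

We write $\ks$ for the Kirby-Siebenmann invariant, which is zero for smooth manifolds.

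\begin{theorem}[{\cite{Kir, Yas}, in the form of \cite[Theorem 3.1]{MMP}}]
\label{thm:Arf}
Let $Z$ be a closed, connected, oriented topological 4-manifold. If a knot $J$ bounds a locally flat disc in $Z^\circ$ in a characteristic class $\xi$, then
\[
\frac{\sigma(Z)-\xi^2}{8}\equiv\Arf J+\ks(Z)\pmod2.
\]
\end{theorem}

\subsection{Classes of square zero}

The classes of square zero in $H_2(X)$ are the classes $(j,\pm j)$, and they are characteristic when $j$ is odd. For them, Theorems \ref{thm:Arf} and \ref{thm:signature} read as follows.

\begin{lemma}
\label{lem:zero}
Let $J$ be a knot bounding a locally flat disc in $X^\circ$ in class $(j,\pm j)$.
\begin{enumerate}
\item[(a)] If $j$ is odd, then $\Arf J=0$.
\item[(b)] If the order of $\omega\in S^1$ is a prime power dividing $j$, then $|\sigma_J(\omega)|\leq2$.
\end{enumerate}
\end{lemma}

\section{The Marengon-McDonald link is not smoothly slice in \texorpdfstring{$\XX$}{the blown-up CP2}}

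\subsection{The structure of the link}

We begin with the constructions of \cite[Lemma 5.1]{MM} that we need. The names $A$ and $B$ may be given to the two components in either order.

\begin{lemma}
\label{lem:bands}
Suppose that $L_n(A,B)$ bounds disjoint smooth discs $D_A,D_B\subset X^\circ$ in classes $\a,\b$. Then
\begin{enumerate}
\item[(a)] $A\#B$ bounds a smooth disc in class $\a+\b$;
\item[(b)] $A_{2,q}\#B$ bounds a smooth disc in class $2\a+\b$, for both $q=-2(\a^2+n)\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $R$ along two spanning arcs into a flat rectangle, whose sides carry the two local knots, and a band $b$ containing all the twists. Attach $b$ to $D_A\cup D_B$ and push it into $X^\circ$. This erases the two sides of $b$ from the link, and leaves the boundary of the rectangle with $A$ and $B$ tied into it. That proves (a).

For (b), first take a disjoint parallel copy $D_A'$ of $D_A$. Its boundary $A'$ is a push-off of $A$, with $\lk(A,A')=-\a^2$ by \eqref{eq:lk}. We may assume that along $b$ the curve $A'$ is the edge of a slightly wider band, so that it misses $b$. Now attach $b$ to $D_A\cup D_B$ as before. The only strand left in the twist region belongs to $A'$, so the twists can be undone. The resulting link therefore consists of two parallel copies of $A$, with $B$ tied into one of them. Its linking number is
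\[
\lk(A',A)+\lk(A',B)=-\a^2-n,
\]
and it bounds disjoint discs in classes $\a$ and $\a+\b$. Joining the two copies by a short band with a half twist of either sign gives (b).
\end{proof}

\subsection{The genus function in isotropic coordinates}

\begin{theorem}[{Ruberman \cite[Corollary 1.3]{Rub}}]
\label{thm:Ruberman}
If $\{|a_1|,|a_2|\}=\{a,b\}$ with $a>b$, then the minimal genus of a smoothly embedded surface in $X$ in class $(a_1,a_2)$ is
\[
\frac{(a-1)(a-2)}2-\frac{b(b-1)}2=\frac{(a+b-2)(a-b-1)}2.
\]
\end{theorem}

The factorisation suggests writing the class $(a_1,a_2)$ as $[u,v]$, where $u=a_1+a_2$ and $v=a_1-a_2$. Then $u\equiv v\pmod 2$, the classes $(j,\pm j)$ become $[2j,0]$ and $[0,2j]$, and
\[
[u,v]\cdot[x,y]=\tfrac12(uy+vx).
\]
Since $\{|u|,|v|\}=\{a+b,a-b\}$, Theorem \ref{thm:Ruberman} has the following consequence for a class $[u,v]$ represented by a smooth surface of genus at most $g$:
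\begin{equation}
\label{eq:genus}
\text{if one of $|u|$, $|v|$ is at least $2$, then the other is at most $2g+2$.}
\end{equation}
We use nothing else about the genus function.

\subsection{The reduction to square zero}

Changing the signs of the two generators of $H_2(X)$ allows us to swap the two new coordinates, or to negate both.

\begin{lemma}
\label{lem:reduction}
Suppose that $\a=[u,v]$, $\b=[x,y]$ and $\a+\b$ are represented by smooth surfaces of genus at most $1$, $1$ and $2$ respectively, and that $n=\a\cdot\b$ satisfies $|n|>25$. Then, up to exchanging $\a$ with $\b$ and changing the signs of the generators,
\[
(v,y)=(0,-1),\quad(1,-1)\quad\text{or}\quad(1,-2).
\]
\end{lemma}

In these three cases $\a$, $\a+\b$ and $2\a+\b$ respectively have square zero.

\begin{proof}
We have $2n=uy+vx$. After swapping the coordinates if necessary, $|uy|\geq|n|>25$. Swapping both the coordinates and the classes exchanges $u$ with $y$, so we may also assume $|u|\geq|y|$. After negating, $y\leq-1$. Now $|u|\geq6$, so $|v|\leq1$ by \eqref{eq:genus}.

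Suppose that $v+y\leq-2$. Then $|u+x|\leq6$, by \eqref{eq:genus} for $\a+\b$. Using \eqref{eq:genus} for $\b$, we find:
\begin{itemize}
\item if $|y|=1$, then $v=y=-1$, and $|2n|=|u+x|\leq6$;
\item if $2\leq|y|\leq4$, then $|x|\leq4$, so $|u|\leq10$ and $|2n|\leq40+4$;
\item if $|y|\geq5$, then $|x|\leq1$, so $|y|\leq|u|\leq7$ and $|2n|\leq49+1$.
\end{itemize}
Each contradicts $|n|>25$. Thus $v+y\geq-1$, which together with $v\leq1$ and $y\leq-1$ leaves the three stated pairs.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We prove the statement for a family of links.

\begin{theorem}
\label{thm:general}
Let $n\equiv-1\pmod{30}$ with $n\neq-1$, and let $K$ be a knot with smooth 4-genus $g_4(K)\leq1$ such that
\[
\Arf K=1,\qquad\sigma_K(-1)\neq0,\qquad
\sigma_K(\zeta_3)\leq0\leq\sigma_K(\zeta_5)+\sigma_K(\zeta_5^2).
\]
If each of $A$ and $B$ is $K$ or its reverse, then $L_n(A,B)$ is not smoothly slice in $\XX$.
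\end{theorem}

\begin{proof}
Suppose that there are disjoint smooth discs, in classes $\a=[u,v]$ and $\b=[x,y]$. By \eqref{eq:lk} we have $2n=uy+vx$. Capping off in $B^4$ these two discs and the disc of Lemma \ref{lem:bands}(a) shows that $\a$, $\b$ and $\a+\b$ have genus at most $1$, $1$ and $2$. As $|n|\geq29$, we may assume that $(v,y)$ is as in Lemma \ref{lem:reduction}.

If $(v,y)=(0,-1)$, then $\a=[-2n,0]$ with $n$ odd. This contradicts Lemma \ref{lem:zero}(a) for $A$. In the other two cases $v=1$, so $\a^2=u$ is odd and $t:=u+n$ is even.

If $(v,y)=(1,-1)$, then $x=u+2n$ and $\a+\b=[2t,0]$. This contradicts Lemma \ref{lem:zero}(b) for $A\#B$, since $|\sigma_{A\#B}(-1)|=2|\sigma_K(-1)|\geq4$.

If $(v,y)=(1,-2)$, then $\b=[2t,-2]$. We have $|t|\leq2$ by \eqref{eq:genus}, and $t\neq0$ by Lemma \ref{lem:zero}(a) for $B$. So $t=2\e$ with $\e=\pm1$. By Lemma \ref{lem:bands}(b), the knot $J=A_{2,-5\e}\#B$ bounds a disc in class
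\[
2\a+\b=[2(u+t),0]=[2(4\e-n),0].
\]
The integer $4\e-n$ is divisible by $5$ if $\e=1$, and by $3$ if $\e=-1$. But \eqref{eq:cable} gives
\begin{align*}
\sigma_J(\zeta_5^2)&=\sigma_K(\zeta_5)+\sigma_K(\zeta_5^2)+4\geq4&&\text{if }\e=1,\\
\sigma_J(\zeta_3)&=2\sigma_K(\zeta_3)-4\leq-4&&\text{if }\e=-1,
\end{align*}
and both contradict Lemma \ref{lem:zero}(b).
\end{proof}

The knot $K=10_{125}$ of Theorem \ref{thm:main} has
\[
g_4(K)=1,\quad\Arf K=1,\quad\sigma_K(-1)=\sigma_K(\zeta_5^2)=2,\quad\sigma_K(\zeta_3)=\sigma_K(\zeta_5)=0
\]
by \cite{KI}. Theorem \ref{thm:main} is therefore a special case of Theorem \ref{thm:general}, with $n=29$.

\begin{remark}
\label{rem:topslice}
The link $L=L_{29}(K,K)$ is topologically slice in $X$. To see this, attach 2-handles to $B^4$ along the mirror of $L$ with framings $24$ and $35$, a choice taken from \cite[Section 6]{MM}. The intersection form is odd and has determinant $24\cdot35-29^2=-1$. The boundary is thus a homology sphere, and can be capped with a contractible topological manifold \cite{Fre}. In the resulting simply connected manifold $Z$, the cores of the handles are slice discs for $L$. The first core is characteristic and has square $24$. Since $\Arf K=1$, Theorem \ref{thm:Arf} gives $\ks(Z)=0$, and so $Z$ is homeomorphic to $X$ by Freedman's classification \cite{Fre}.
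\end{remark}

\section{A 2-component link not topologically slice in \texorpdfstring{$\XX$}{the blown-up CP2}}

This section is independent of the previous one, and uses neither cables nor the genus function.

The Alexander polynomial of $K=10_{125}$ is \cite{KI}
\[
t^3-2t^2+2t-1+2t^{-1}-2t^{-2}+t^{-3}=1-(2-c)(c-1)(c+1),\qquad c=t+t^{-1}.
\]
It is at least $1$ for $c\in[-1,1]$, and at least $1-\frac14\cdot3$ for $c\in[1,2]$. Hence $\sigma_K$ vanishes on the arc from $1$ to $\zeta_3$. The figure-eight knot has Arf invariant $1$ and zero signature function. So the knots $A=\#^3K$ and $B=A\#4_1$ satisfy
\begin{equation}
\label{eq:split}
\begin{gathered}
\Arf A\neq\Arf B,\qquad\sigma_A(-1)=\sigma_B(-1)=6,\\
\sigma_A(\zeta_m)=\sigma_B(\zeta_m)=0\quad\text{for all }m\geq3.
\end{gathered}
\end{equation}
We use only these conditions, which are preserved by exchanging or reversing the knots.

\begin{proof}[Proof of Theorem \ref{thm:top}]
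Suppose that the split union of $A$ and $B$ bounds disjoint locally flat discs in classes $\a$ and $\b$. Joining them by a band shows that $A\#B$ bounds a disc in class $\a+\b$. Likewise $A\#B^r$ bounds a disc in class $\a-\b$, where $B^r$ is the reverse of $B$.

By Lemma \ref{lem:zero}(b) with $\omega=-1$, neither $\a$ nor $\b$ is zero, and by \eqref{eq:lk} they are orthogonal. After changing the signs of the generators and reversing $B$ if necessary, we can write, in the standard coordinates,
\[
\a=a\,(p,q),\qquad\b=b\,(q,p),
\]
with $a,b\geq1$ and with $p,q\geq0$ coprime. Put $k=p^2-q^2$.

The knot $A\#B$ has Arf invariant $1$ and signature $12$. By Lemma \ref{lem:zero} it bounds no disc in a class $(j,\pm j)$, whether $j$ is odd or even. Thus
\[
(\a+\b)^2=(a^2-b^2)\,k\neq0.
\]
So $k\neq0$, and after exchanging $A$ and $B$ if necessary, $a>b$.

If $a\geq3$, then $a$ is divisible by a prime power $m\geq3$. Theorem \ref{thm:signature} for $A$, with $r=1$, gives $2(m-1)(a/m)^2|k|\leq2$, which is false. Hence $a=2$ and $b=1$.

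Theorem \ref{thm:signature} for $A$, with $m=2$, now gives $|6-2k|\leq2$. The only coprime $p,q\geq0$ with $2\leq p^2-q^2\leq4$ are $p=2$ and $q=1$. Therefore
\[
\a-\b=(4,2)-(1,2)=(3,0).
\]
Theorem \ref{thm:signature} for $A\#B^r$, with $m=3$, gives $|\sigma_A(\zeta_3)+\sigma_B(\zeta_3)-4|\leq2$. This contradicts \eqref{eq:split}.
\end{proof}

\appendix

\section*{Appendix: Comparison with the assumptions of Marengon-McDonald}

We check that every link satisfying assumptions (A1)--(A8) of \cite[Theorem 5.16]{MM} is covered by Theorem \ref{thm:general}.
\begin{itemize}
\item (A1) and (A3) imply that the link is $L_n(A,B)$, where $A$ and $B$ are the same knot $K$ up to orientation.
\item (A4) says that $-n=30\ell+1$ with $\ell\neq0$, which is our condition on $n$.
\item (A2), (A5) and (A6) say that $g_4(K)=1$, $\Arf K=1$ and $\sigma_K(-1)\neq0$.
\item (A7) says that $\sigma_K(\zeta_3)\neq2$. This signature is even and at most $2g_4(K)=2$, so it is at most $0$.
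\item (A8) says that $\sigma_K(\zeta_5)+\sigma_K(\zeta_5^2)\geq2$, whereas we only need this sum to be non-negative.
\end{itemize}

\end{document}
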